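\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Tail Bounds for Ultra Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest tail probabilities of an ultra log-concave random variable with a given mean. They are attained by Poisson distributions truncated on one side, and they never exceed twice the tails of the Poisson distribution with the same mean. The factor $2$ is optimal, it improves to $1/(1-q)$ on a tail of Poisson probability $q<1/2$, and we find exactly when it can be dropped. This sharpens a theorem of Aravinda, Marsiglietti, and Melbourne (2022). We also obtain asymptotically optimal tail bounds for the intrinsic volumes of a convex body.
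\end{abstract}

\section{Introduction}

A non-negative sequence $(a_j)$ is log-concave if its support is an interval of integers and $a_j^2\ge a_{j-1}a_{j+1}$ for all $j$. A random variable $X$ with values in $\N=\{0,1,2,\dots\}$ is ultra log-concave if the sequence $j!\,\P(X=j)$ is log-concave. It is ultra log-concave of order $n$ if it takes values in $\{0,\dots,n\}$ and $\P(X=j)/\binom nj$ is log-concave. Sums of independent Bernoulli variables have these properties \cite{L}, and so does the size of a uniformly random independent set of a matroid on $n$ elements \cite{ALGV,BH}. The normalized intrinsic volumes of a convex body are also ultra log-concave \cite{Mc}.

Aravinda, Marsiglietti, and Melbourne \cite[Theorem 1.1]{AMM} proved that an ultra log-concave $X$ with mean $m>0$ satisfies
\begin{equation}\label{old}
\P(X-m\ge t)\le e^{-\frac{t^2}{2m}h(\frac tm)},\qquad \P(X-m\le -t)\le e^{-\frac{t^2}{2m}h(-\frac tm)},
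\end{equation}
for $t\ge0$ and $0\le t\le m$ respectively, where $h(x)=2((1+x)\log(1+x)-x)/x^2$. These are the Chernoff bounds for a Poisson variable $Z$ with mean $m$. Marsiglietti and Melbourne \cite{MM2} derived \eqref{old}, and its binomial analogue, from the domination of $X$ by $Z$ in the convex order, which goes back to Whitt \cite{W} (see also \cite{Y}). Chen and Wang \cite{CW} recently extended \eqref{old} to $\N^d$; see \cite{Jo,LS} for related functional inequalities. The convex order can also be combined with the tail comparison lemmas of Pinelis \cite{P} and Bentkus \cite{Be}, which gives
\begin{equation}\label{e}
\P(X\ge k)\le e\,\P(Z\ge k),\qquad \P(X\le k)\le e\,\P(Z\le k),\qquad k\in\N.
\end{equation}
As far as we know, this is the sharpest comparison between the tails of $X$ and $Z$ that earlier work provides.

In this article we find the best constant in \eqref{e}, and then the exact supremum of each tail probability.

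\begin{theo}\label{two}
Let $X$ be ultra log-concave with mean $m$, and let $Z$ be Poisson with mean $m$. For every half-line $H\subset\R$,
\begin{equation}\label{odds}
\P(X\in H)\le\big(1+\P(X\in H)\big)\,\P(Z\in H).
\end{equation}
In particular, for all $t\ge0$,
$$\P(X-m\ge t)\le 2\,\P(Z-m\ge t),\qquad \P(X-m\le -t)\le 2\,\P(Z-m\le -t),$$
and the constant $2$ cannot be lowered in either inequality. All these inequalities also hold when $X$ is ultra log-concave of order $n$ and $Z$ is binomial with parameters $n$ and $m/n$.
\end{theo}

Writing $p=\P(X\in H)$ and $q=\P(Z\in H)<1$, inequality \eqref{odds} reads
$$p\le\frac q{1-q}.$$
Thus the factor tends to $1$ in the tails, uniformly in $m$. The order $q^2$ of the correction cannot be improved in general: a Bernoulli variable and $H=[1,\infty)$ give $p=-\log(1-q)$.

Bounding the Poisson tails by geometric series and using $k!\ge\sqrt{2\pi k}\,(k/e)^k$, we obtain the factors that are missing from \eqref{old}. They are of order $\sqrt m/t$ when $\sqrt m\le t\le m/2$.

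\begin{coro}
Let $X$ be ultra log-concave with mean $m>0$, let $k\ge1$ be an integer, and put $t=|k-m|$. Then
\begin{align*}
\P(X\ge k)&\le\sqrt{\frac2{\pi k}}\,\frac{k+1}{t+1}\,e^{-\frac{t^2}{2m}h(\frac tm)}\qquad\text{if } k>m,\\
\P(X\le k)&\le\sqrt{\frac2{\pi k}}\,\frac mt\,e^{-\frac{t^2}{2m}h(-\frac tm)}\qquad\ \ \text{if } k<m.
\end{align*}
\end{coro}

We turn to the exact bounds. Fix $m>0$. For an integer $l>m$, let $U_l$ be a Poisson variable conditioned to be at most $l$. For an integer $0\le l<m$, let $L_l$ be a Poisson variable conditioned to be at least $l$. In both cases the Poisson parameter is the unique one for which the conditioned variable has mean $m$. These variables are ultra log-concave, and $L_0$ has the law of $Z$.

\begin{theo}\label{exact}
Let $m>0$ and $k\in\N$, and let $X$ range over all ultra log-concave random variables with mean $m$. If $k>m$, then
\begin{equation}\label{up}
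\max_X\P(X\ge k)=\max_{k\le l<m+\rho}\P(U_l\ge k),\qquad\text{where }\ \rho=\frac{\P(Z<k)}{\P(Z=k-1)}.
\end{equation}
If $k<m$, then
\begin{equation}\label{low}
\max_X\P(X\le k)=\max_{0\le l\le k}\P(L_l\le k).
\end{equation}
\end{theo}

For $k=m$ both maxima equal $1$, since constants are ultra log-concave. Theorem \ref{exact} therefore gives the best possible right-hand sides in \eqref{old}, for every $m$ and $t$, as maxima of finitely many numbers. The localization theorem of \cite{MM1} reduces problems of this kind to distributions truncated on both sides, and it was used in this way in \cite{AMM,AAMM}; see also \cite{JMNS}. Here we show directly that one truncation is enough.

For sums of independent Bernoulli variables, Hoeffding's theorem \cite{H} implies that \eqref{e} holds with constant $1$ for the upper tail when $k\ge m+1$, and for the lower tail when $k\le m-1$. The next result says exactly how much of this survives under ultra log-concavity.

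\begin{theo}\label{when}
Let $m>0$, and let $Z$ be Poisson with mean $m$.
\begin{enumerate}
\item[(i)] For every integer $k>m$, the maximum in \eqref{up} is strictly larger than $\P(Z\ge k)$. If $m$ is fixed and $k$ is large enough, it is attained at one of the two largest admissible values of $l$, and it exceeds $\P(Z\ge k)$ by at most $\exp(-1/\P(Z=k-1))$.
\item[(ii)] For every integer $k\ge1$, there is a unique value $m=m_k>k$ at which $\P(L_1\le k)=\P(Z\le k)$. The inequality $\P(X\le k)\le\P(Z\le k)$ holds for all ultra log-concave $X$ with mean $m$ if and only if $m\ge m_k$. Moreover,
$$m_k=k+(1+o(1))\sqrt{k\log k},\qquad k\to\infty.$$
\end{enumerate}
\end{theo}

So the Poisson distribution is exactly extremal for lower deviations beyond about $\sqrt{m\log m}$. It is never extremal for upper deviations, although the gap is doubly exponentially small in $k$.

These results apply to the intrinsic volume random variable of a convex body, introduced by Lotz, McCoy, Nourdin, Peccati, and Tropp \cite{LMNPT}. In a fixed dimension, the natural comparison is with a Euclidean ball having the same central intrinsic volume. We show that if a tail has probability $q$ for the ball, then it has probability at most $(1+O(q\log\frac1q))\,q$ for the body, uniformly in the dimension.

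Section 2 contains the proofs of Theorems \ref{two}, \ref{exact} and \ref{when}. Section 3 treats intrinsic volumes, by way of a tail comparison that holds for any log-concave reference distribution with finite support.

\section{Proofs of Theorems \ref{two}, \ref{exact} and \ref{when}}

Let $I$ be an interval of integers, and let $(w_j)_{j\in I}$ be positive weights with $\sum_j w_jy^j<\infty$ for all $y>0$. We call an $I$-valued random variable $X$ \emph{$w$-log-concave} if $\P(X=j)/w_j$ is log-concave, and we write $Z_y$ for a random variable with mass function proportional to $w_jy^j$. The main examples are $w_j=1/j!$ and $w_j=\binom nj$.

We use three standard facts. If $(a_j)$ is log-concave, then $\{j:a_j\ge1\}$ is an interval. The tail sequence of a log-concave mass function is log-concave. Finally, if a non-degenerate mass function is multiplied by $y^j$ and renormalized, then the resulting law increases stochastically with $y$, and its mean increases strictly and continuously from the infimum to the supremum of the support.

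The proof of Theorem \ref{two} starts with a crossing argument, in the spirit of the bounds of Barlow and Marshall \cite{BM} for distributions with monotone hazard rate.

\begin{lem}\label{cross}
Let $I=\{0,\dots,n\}$ and $1\le k\le n$, and let $X$ be $w$-log-concave. If $\P(Z_y\ge k)\le\P(X\ge k)$, then $\E[\min(Z_y,k)]\le\E[X]$.
\end{lem}

\begin{proof}
The sequence $\P(X=j)/\P(Z_y=j)$ is log-concave, so the set where it is at least $1$ is an interval. By assumption, this interval contains some $j\ge k$. Hence, on $\{0,\dots,k-1\}$, the negative terms of $\P(X=j)-\P(Z_y=j)$ come before the non-negative ones. The sum of all these terms is non-positive, and therefore so is each partial sum. Thus $\min(X,k)$ stochastically dominates $\min(Z_y,k)$.
\end{proof}

It remains to understand how a tail changes when the mean is lowered from $\E[Z_y]$ to $\E[\min(Z_y,k)]$. We first solve the Gaussian version of this problem. Let $N$ be standard Gaussian, with distribution function $\Phi$ and density $\varphi$.

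\begin{lem}\label{gauss}
For all $s\in\R$,
$$\Phi\big(\E[\min(N,s)]\big)\ge\frac{\Phi(s)}{1+\Phi(s)}.$$
\end{lem}

\begin{proof}
Put $M=\Phi(1-\Phi)/\varphi$. The classical identity (see \cite{O})
$$\Phi(x)(1-\Phi(x))=\frac1\pi\int_0^1\frac{e^{-x^2(1+t^2)/2}}{1+t^2}\,dt$$
holds because both sides equal $1/4$ at $0$ and have derivative $\varphi(1-2\Phi)$. It shows that $M(x)$ is a strictly decreasing function of $|x|$.

Write $p=\Phi(s)$, define $\sigma=\sigma(s)$ by $\Phi(\sigma)=p/(1+p)$, and let $D(s)=\E[\min(N,s)]-\sigma(s)$. We must show that $D\ge0$. Clearly $\sigma<\min(s,0)$, and $D(s)\to0$ as $s\to+\infty$. By concavity of $\log\Phi$,
$$0<s-\sigma\le\frac{\Phi(s)}{\varphi(s)}\log(1+p),$$
so $D(s)\to0$ as $s\to-\infty$ as well. Since $\Phi(\sigma)(1-\Phi(\sigma))=p/(1+p)^2$, we have
$$D'(s)=1-p-\frac{\varphi(s)}{(1+p)^2\varphi(\sigma)}=(1-p)\Big(1-\frac{M(\sigma)}{M(s)}\Big).$$
Thus $D'(s)$ has the sign of $|\sigma|-|s|$. This quantity is positive for $s\le0$ and decreasing for $s\ge0$. So $D$ first increases and then decreases, and it vanishes at both ends. Hence $D\ge0$.
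\end{proof}

To pass from the Gaussian to the binomial distribution, we use the convex transform order of van Zwet \cite{vZ}. Take $w_j=\binom nj$, so that $Z_y$ is binomial with parameters $n$ and $y/(1+y)$. For $1\le k\le n$, the function $G(y)=\P(Z_y\ge k)$ is the distribution function of a positive random variable $Y$ with density
$$g_k(y)=k\binom nk\frac{y^{k-1}}{(1+y)^{n+1}}.$$

\begin{lem}\label{binom}
The function $u=\Phi^{-1}\circ G$ is concave on $(0,\infty)$. Moreover, for every $y>0$,
\begin{equation}\label{trunc}
\E[\min(Y,y)]\le\frac\mu{n-\mu},\qquad\text{where }\ \mu=\E[\min(Z_y,k)].
\end{equation}
\end{lem}

\begin{proof}
Suppose that $u$ is not concave. Lowering a suitable chord slightly, we find $a>0$, $b\in\R$, and three increasing points at which $u(y)-ay-b$ has signs $+,-,+$. The function $D(y)=G(y)-\Phi(ay+b)$ has the same signs at these points, $D(0)<0$, and $D(\infty)=0$. Also $D'(y)>0$ for large $y$, because $g_k$ decays only polynomially. Therefore $D'$ has signs $+,-,+,-,+$ at five increasing positive points, and so does
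$$\psi(y)=\log g_k(y)-\log\big(a\varphi(ay+b)\big).$$
It follows that the cubic polynomial
$$y(1+y)\psi'(y)=(k-1)(1+y)-(n+1)y+ay(1+y)(ay+b)$$
has signs $-,+,-,+$ at four increasing positive points. Its value at $0$ is $k-1\ge0$, so it has four distinct roots. This is impossible, and $u$ is concave.

Let $v=\E[\min(Y,y)]$. We have $(n-k)\,x\,g_k(x)=k\,g_{k+1}(x)$, with $g_{n+1}=0$. Integrating over $(0,y)$ gives $(n-k)\E[Y1_{\{Y\le y\}}]=k\,\P(Z_y>k)$. Using also $\P(Y>y)=\P(Z_y<k)$ and $j\,\P(Z_y=j)=y(n-j+1)\P(Z_y=j-1)$, we get
\begin{align*}
(n-k)v+y\,\E[(k-Z_y)_+]&=k\,\P(Z_y>k)+y\,\E[(n-Z_y)1_{\{Z_y<k\}}]\\
&=k\,\P(Z_y>k)+\E[Z_y1_{\{Z_y\le k\}}]=\mu.
\end{align*}
Since $y\ge v$ and $\E[(k-Z_y)_+]=k-\mu$, this yields $\mu\ge v(n-\mu)$, which is \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
First let $X$ be ultra log-concave of order $n$, and let $Z$ be binomial with the same mean $m$. Replacing $X$ by $n-X$ if necessary and discarding trivial cases, we may assume that $H=[k,\infty)$ with $1\le k\le n$, that $0<m<n$, and that $p=\P(X\ge k)>0$.

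Take any $y$ with $G(y)\le p$. By Lemma \ref{cross} and \eqref{trunc}, $\E[\min(Y,y)]\le m/(n-m)$. Since $u$ is increasing and concave and $u(Y)$ is standard Gaussian, Jensen's inequality gives
$$u\Big(\frac m{n-m}\Big)\ge u\big(\E[\min(Y,y)]\big)\ge\E[\min(N,u(y))].$$
Applying $\Phi$ and Lemma \ref{gauss}, we obtain
$$\P(Z\ge k)=G\Big(\frac m{n-m}\Big)\ge\frac{G(y)}{1+G(y)}.$$
Letting $G(y)$ increase to $p$ proves \eqref{odds} in the binomial case.

Now let $X$ be ultra log-concave. For large $n$, let $X_n$ have mass function proportional to $\P(X=j)\prod_{i<j}(1-i/n)$ on $\{0,\dots,n\}$. Then $\P(X_n=j)/\binom nj$ is proportional to $n^{-j}j!\,\P(X=j)$, so $X_n$ is ultra log-concave of order $n$. By monotone convergence, $X_n\to X$ in total variation and $\E[X_n]\to m$. The binomial law with parameters $n$ and $\E[X_n]/n$ converges in total variation to the law of $Z$, and \eqref{odds} follows.

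Finally, take $X$ equal to a constant $m\in\N$, and $t=0$. Both tails of $X$ equal $1$, while both tails of $Z$ tend to $1/2$ as $m\to\infty$. Hence the constant $2$ is optimal.
\end{proof}

For Theorem \ref{exact} we return to general weights. Fix $m$ and $k\in I$ with $\inf I<m<k$. For $l\in I$ with $l\ge k$, define $y_l$ and $T(l)$ by
$$\E[Z_{y_l}\mid Z_{y_l}\le l]=m,\qquad T(l)=\P(Z_{y_l}\ge k\mid Z_{y_l}\le l).$$
The sequence $y_l$ is strictly decreasing. If $I$ is unbounded above, we also allow $l=\infty$ in these two formulas. For finite $l$, put
$$F_l(y)=\frac{\P(Z_y<k)}{\E[(l-Z_y)_+]}.$$
If $Y\le l$ is an $I$-valued random variable whose mass function on $\{j<l\}$ is proportional to $w_jy^j$, then
\begin{equation}\label{Fl}
\P(Y<k)=(l-\E[Y])\,F_l(y).
\end{equation}
In particular,
\begin{equation}\label{ends}
1-T(l)=(l-m)F_l(y_l),\qquad\text{and, if $l>k$,}\qquad 1-T(l-1)=(l-m)F_l(y_{l-1}).
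\end{equation}

\begin{lem}\label{quasi}
The function $F_l$ is quasi-concave on $(0,\infty)$. That is, $\{y:F_l(y)>c\}$ is an interval, possibly empty, for every $c>0$.
\end{lem}

\begin{proof}
This is an instance of Descartes' rule of signs. We have $F_l(y)>c$ if and only if $Q(y)=\sum_{j<l}b_jy^j>0$, where $b_j=(1_{\{j<k\}}-c(l-j))w_j$. Let $\gamma=l-1/c$. If $\gamma\ge k$, then no $b_j$ is positive and the set is empty. Otherwise $(j-\gamma)b_j$ is non-negative for $j<k$ and negative for $k\le j<l$. Hence
$$y^{\gamma+1-k}\big(y^{-\gamma}Q(y)\big)'=\sum_{j<l}(j-\gamma)b_jy^{j-k}$$
is non-increasing in $y$. So $y^{-\gamma}Q(y)$ is unimodal, and $\{Q>0\}$ is an interval.
\end{proof}

\begin{prop}\label{general}
If $X$ is $w$-log-concave with mean $m$, then $\P(X\ge k)\le T(l)$ for some $l\ge k$. The value $l=\infty$ is needed only if $I$ is unbounded above.
\end{prop}

\begin{proof}
We may assume that $p=\P(X\ge k)>0$. Since $m<k$, we have $p<1$ and $\P(X=k)>0$. Put
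$$a_j=\P(X=k)\,\frac{w_j}{w_k}\,y^{j-k},$$
where $y>0$ is chosen so that $\sum_{j<k}a_j=1-p$. The sequence $\P(X=j)/a_j$ is log-concave, equals $1$ at $k$, and is at least $1$ at some $j<k$. This has two consequences. First, $\P(X=j)\le a_j$ for all $j\ge k$, so that $\sum_ja_j\ge1$. Second, on $\{j<k\}$ the positive terms of $a_j-\P(X=j)$ come before the non-positive ones. As these terms add up to $0$, we conclude that
\begin{equation}\label{partial}
\sum_{i\le j}a_i\ge\P(X\le j)\qquad\text{for all } j\in I.
\end{equation}

Let $l\ge k$ be the first index with $\sum_{j\le l}a_j\ge1$, and let $Y$ have mass $a_j$ at each $j<l$ and the remaining mass at $l$. If there is no such index, then $I$ is unbounded above and $\sum_ja_j=1$, and we take $l=\infty$ and $Y=Z_y$. Then $\P(Y\ge k)=p$, and $\E[Y]\le m$ by \eqref{partial}. Multiply the mass function of $Y$ by $t^j$ and renormalize, with $t\ge1$ chosen to make the mean equal to $m$. Keeping the names $Y$ and $y$ for the new variable and the new parameter $ty$, we now have $\E[Y]=m$ and $\P(Y\ge k)\ge p$.

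If $l=\infty$, then $\P(Y\ge k)=T(\infty)$ and we are done. Otherwise, the law of $Y$ is a mixture of the laws of $Z_y$ given $Z_y\le l$ and of $Z_y$ given $Z_y\le l-1$. Comparing means, we see that $y\ge y_l$, and that $y\le y_{l-1}$ if $l>k$. When $l>k$, Lemma \ref{quasi} together with \eqref{Fl} and \eqref{ends} gives
$$\P(Y\ge k)\le\max\{T(l-1),T(l)\}.$$
When $l=k$, the function $F_k(y)=1/\E[k-Z_y\mid Z_y<k]$ is non-decreasing, so $\P(Y\ge k)\le T(k)$.
\end{proof}

With $w_j=\binom nj$, Proposition \ref{general} identifies truncated binomial distributions as the extremizers among ultra log-concave variables of order $n$. In the rest of this section, $Z_y$ is Poisson with mean $y$. We will use the formula $\frac d{dy}\E[f(Z_y)]=\E[f(Z_y+1)-f(Z_y)]$.

\begin{proof}[Proof of Theorem \ref{exact}]
Formula \eqref{low} is Proposition \ref{general} applied to $-X$, with $I=-\N$ and $w_{-j}=1/j!$.

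For \eqref{up}, take $I=\N$ and $w_j=1/j!$. Then $T(l)=\P(U_l\ge k)$ and $T(\infty)=\P(Z\ge k)$. As $l\to\infty$, $y_l$ decreases to $m$ and $T(l)\to T(\infty)$. The function
\begin{equation}\label{rho}
\rho(y)=\frac{\P(Z_y<k)}{\P(Z_y=k-1)}=\sum_{i=0}^{k-1}\frac{(k-1)!}{(k-1-i)!}\,y^{-i}
\end{equation}
is non-increasing, and $\rho(m)=\rho$. Since $\P(Z=j)\ge\P(Z=k-1)$ for $\lceil m\rceil-1\le j\le k-1$, we have $\rho>k-m$. Differentiation gives
\begin{equation}\label{dF}
(\log F_l)'(y)=\frac1{\E[l-Z_y\mid Z_y<l]}-\frac1{\rho(y)}.
\end{equation}
Let $l\ge m+\rho$, so that $l>k$. For $y_l<y<y_{l-1}$ we have
$$\E[l-Z_y\mid Z_y<l]>l-m\ge\rho\ge\rho(y).$$
So $F_l$ is strictly decreasing on this interval, and $T(l)<T(l-1)$ by \eqref{ends}. Thus $T$ decreases strictly to $T(\infty)$ from the largest integer smaller than $m+\rho$ onwards. Formula \eqref{up} now follows from Proposition \ref{general}.
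\end{proof}

For Theorem \ref{when} we need one more estimate.

\begin{lem}\label{shift}
Let $2\le l<m$, and let $\theta$ be the Poisson parameter of $L_l$. Then $(m-\theta)(m-l)<l-1$.
\end{lem}

\begin{proof}
Put $a=\P(L_l=l)$ and $d=m-l$. From
\begin{equation}\label{mean}
m\,\P(Z_\theta\ge l)=\theta\,\P(Z_\theta\ge l-1)
\end{equation}
we get $m-\theta=la$. So we must show that $x=ad$ satisfies $x<(l-1)/l$. Let
$$a'=\P(L_l=l+1\mid L_l>l)=\frac{a\theta}{(l+1)(1-a)}.$$
By log-concavity of the tail sequence, $\P(L_l>l+j)\le(1-a)(1-a')^j$ for all $j\ge0$. Summing over $j$ gives $d\le(1-a)/a'$. Since $\theta=d+l(1-a)$, this means that
$$\frac{x^2}a+lx(1-a)\le(l+1)(1-a)^2.$$
If $x\ge(l-1)/l$, it follows that
$$\frac14\le x^2\le a(1-a)\big(2-(l+1)a\big)\le a(1-a)(2-3a).$$
But the arithmetic-geometric mean inequality, applied to $9a$, $3(1-a)$ and $2(2-3a)$, bounds the right-hand side by $(7/3)^3/54<1/4$. This is a contradiction.
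\end{proof}

\begin{proof}[Proof of Theorem \ref{when}]
(i) The strict inequality was shown in the proof of Theorem \ref{exact}, whose notation we keep. Let $\eps_l=\P(U_l=l)$. Then $m=y_l(1-\eps_l)$, and $\eps_l\le2\,\P(Z\ge l)$ by Theorem \ref{two}. For $l>k$ and $y_l\le y\le y_{l-1}$, we have
$$\E[l-Z_y\mid Z_y<l]\le\frac{l-m}{1-\eps_l},\qquad \rho(y)\ge\Big(\frac my\Big)^{k-1}\rho\ge(1-\eps_{l-1})^{k-1}\rho.$$
The first bound is the value at $y=y_l$, and the second follows from \eqref{rho}. By \eqref{ends} and \eqref{dF}, $T(l)>T(l-1)$ as soon as
\begin{equation}\label{incr}
l-m<\rho\,\big(1-2k\,\P(Z\ge l-1)\big).
\end{equation}

Fix $m$ and let $k\to\infty$, so that $\rho>k-m\to\infty$. For large $k$, condition \eqref{incr} holds for all $k<l\le m+\rho-1$. Indeed, if $l-m\le\rho/2$, it holds because $k\,\P(Z\ge k)\to0$. If $l-m>\rho/2$, it holds because $k\rho\,\P(Z\ge\rho/2-1)\to0$. Hence every maximizing $l$ lies in $(m+\rho-2,m+\rho)$. For such an $l$,
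$$T(l)-\P(Z\ge k)\le\P(Z_{y_l}\ge k)-\P(Z\ge k)\le y_l-m=\frac{m\eps_l}{1-\eps_l}=O(e^{-3\rho}).$$
Since $\rho\ge1/(2\,\P(Z=k-1))$ for large $k$, the claim follows.

(ii) If $m\le k$, a variable with mean $m$ supported on $\{\lfloor m\rfloor,\lceil m\rceil\}$ has $\P(X\le k)=1$, and the inequality fails. So let $m>k$. For $0\le l\le k$, let $\theta_l$ be the Poisson parameter of $L_l$, so that $m=\theta_0>\theta_1>\dots>\theta_k$. Put
$$\widetilde T(l)=\P(L_l\le k),\qquad\widetilde F_l(\theta)=\frac{\P(Z_\theta>k)}{\E[(Z_\theta-l)_+]}.$$
By Lemma \ref{quasi} and \eqref{ends}, applied to the reflected weights, $\widetilde F_l$ is quasi-concave, and for $l<k$,
\begin{equation}\label{ends2}
1-\widetilde T(l)=(m-l)\widetilde F_l(\theta_l),\qquad 1-\widetilde T(l+1)=(m-l)\widetilde F_l(\theta_{l+1}).
\end{equation}
Differentiation gives
\begin{equation}\label{dF2}
(\log\widetilde F_l)'(\theta)=\frac1{\theta R(\theta)}-\frac1{\E[Z_\theta-l\mid Z_\theta\ge l]},
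\end{equation}
where
$$R(\theta)=\frac{\P(Z_\theta>k)}{\theta\,\P(Z_\theta=k)}=\sum_{i\ge0}\frac{\theta^i}{(k+1)(k+2)\cdots(k+1+i)}.$$
The function $R$ is convex, strictly increasing and unbounded, and $R(k)<\sum_i k^i/(k+1)^{i+1}=1$. So there is a unique $c$ with $R(c)=1$, and $c>k$.

We first compare $\widetilde T(0)$ and $\widetilde T(1)$. By \eqref{dF2}, $\widetilde F_0$ is strictly increasing on $(0,c]$ and strictly decreasing on $[c,\infty)$. The parameter $\theta_1$ solves $\theta_1/(1-e^{-\theta_1})=m$, so it is a continuous increasing function of $m$ with $m-1<\theta_1<m$. By \eqref{ends2}, $\widetilde T(0)-\widetilde T(1)$ has the sign of $\widetilde F_0(\theta_1)-\widetilde F_0(m)$. The latter is negative when $m\le c$, positive when $\theta_1\ge c$, and strictly increasing in $m$ in between. Hence it vanishes at a unique point $m_k$, which lies in $(c,c+1)$, and $\widetilde T(0)\ge\widetilde T(1)$ if and only if $m\ge m_k$.

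In view of \eqref{low}, the equivalence in (ii) will follow if we show that $\widetilde T(l-1)\ge\widetilde T(l)$ whenever $m\ge c$ and $2\le l\le k$. Write $\theta=\theta_l$ and $\delta=m-\theta$. By Lemma \ref{shift}, $\delta(m-k)<l-1<m$. We have $R(m)\ge1$ and $mR'(m)=(m-k-1)R(m)+1$, so the convexity of $R$ gives
$$R(\theta)\ge R(m)\Big(1-\frac{\delta(m-k-1)}m\Big)-\frac\delta m\ge1-\frac{\delta(m-k)}m>\frac{m-l+1}m.$$
On the other hand, by \eqref{mean},
$$\E[Z_\theta-l+1\mid Z_\theta\ge l-1]=(m-l+1)\frac{\P(Z_\theta\ge l)}{\P(Z_\theta\ge l-1)}=\frac{(m-l+1)\,\theta}m.$$
Thus $\widetilde F_{l-1}'(\theta_l)<0$ by \eqref{dF2}. Since $\widetilde F_{l-1}$ is quasi-concave and $\theta_{l-1}>\theta_l$, we get $\widetilde F_{l-1}(\theta_{l-1})\le\widetilde F_{l-1}(\theta_l)$. By \eqref{ends2}, this is the required inequality.

Finally, fix $s>0$ and let $\theta=k+s\sqrt{k\log k}$ with $k\to\infty$. Then $\P(Z_\theta>k)\to1$, and Stirling's formula gives $R(\theta)=k^{(s^2-1)/2+o(1)}$. Hence $c=k+(1+o(1))\sqrt{k\log k}$, and the same holds for $m_k$.
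\end{proof}

\section{Tail bounds for the intrinsic volumes of a convex body}

Let $K\subset\R^n$ be a convex body with more than one point, let $B$ be the Euclidean unit ball of $\R^n$, and let $\kappa_j$ be the volume of the unit ball of $\R^j$. The intrinsic volumes $V_0(K),\dots,V_n(K)$ are defined by Steiner's formula
$$\mathrm{Vol}(K+tB)=\sum_{j=0}^n\kappa_{n-j}V_j(K)\,t^{n-j},\qquad t\ge0.$$
Following \cite{LMNPT}, let $Z_K$ be the random variable with $\P(Z_K=j)$ proportional to $V_j(K)$. Its mean, the central intrinsic volume of $K$, lies in $(0,n)$. By the Alexandrov--Fenchel inequality, the sequence $V_j(K)/V_j(B)$ is log-concave \cite[Section 7.3]{Sch}, and $Z_K$ is ultra log-concave \cite{Mc}.

Theorem \ref{two} therefore bounds each tail of $Z_K$ by twice the corresponding Poisson tail, in every dimension. The constant $2$ remains optimal for convex bodies. Indeed, $Z_{s[0,1]^n}$ is binomial with parameters $n$ and $s/(1+s)$, and it suffices to take $H=[n,\infty)$ and let $s\to\infty$ and then $n\to\infty$.

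To take the dimension into account, let $r>0$ be the unique radius with $\E[Z_{rB}]=\E[Z_K]$. Marsiglietti and Melbourne \cite{MM2} observed that $Z_{rB}$ dominates $Z_K$ in the convex order. The following general result compares the tails themselves. As in \eqref{e}, the bound $p\le eq$ in it can also be obtained from the convex order; the new part is the first inequality.

\begin{theo}\label{lc}
Let $Z$ have a log-concave mass function $w$ with support $\{0,\dots,n\}$, and let $X$ be $w$-log-concave with $\E[X]=\E[Z]$. Let $H$ be a half-line, and put $p=\P(X\in H)$ and $q=\P(Z\in H)$. Then
$$p\le q^{1-p}\qquad\text{and}\qquad p\le eq.$$
\end{theo}

\begin{proof}
By reflection, we may assume that $H=[k,\infty)$ with $1\le k\le n$. We may also assume that $p>q$. Note that $Z$ has the law of $Z_1$. Take $y>1$ such that $p'=\P(Z_y\ge k)\le p$, and write $p'=q^\alpha$ with $0<\alpha<1$. We will show that $\alpha\ge1-p'$. This gives $p'\le q^{1-p'}$, hence also $q\ge(p')^{1/(1-p')}\ge p'/e$, and the theorem follows on letting $p'$ increase to $p$.

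For $x>0$ and $1\le j\le n$, let $S_x(j)=\P(Z_x\ge j)$ and $\lambda_j(x)=\log(S_x(j-1)/S_x(j))$. By log-concavity of $S_x$, the sequence $\lambda_j(x)$ is non-decreasing in $j$, and $\E[Z_x-j+1\mid Z_x\ge j]=\sum_{i\ge0}S_x(j+i)/S_x(j)$ is non-increasing in $j$. Since $x\,\partial_x\log S_x(j)=\E[Z_x\mid Z_x\ge j]-\E[Z_x]$, we find that
$$-x\,\partial_x\log\lambda_j(x)=\frac{1-e^{-\lambda_j(x)}}{\lambda_j(x)}\;\E[Z_x-j+1\mid Z_x\ge j],$$
which is non-increasing in $j$. Integrating over $1\le x\le y$ shows that $\lambda_j(y)/\lambda_j(1)$ is non-decreasing in $j$. The same is then true of the ratio of partial sums, $\log S_y(j)/\log S(j)$, where $S=S_1$. This ratio equals $\alpha$ at $j=k$, so $S_y(j)\ge S(j)^\alpha$ for $j\le k$. By Lemma \ref{cross},
\begin{equation}\label{sum}
\E[Z]=\E[X]\ge\sum_{j=1}^kS_y(j)\ge\sum_{j=1}^kS(j)^\alpha.
\end{equation}

Put $c_j=1/(e^{\lambda_j(1)}-1)$ for $1\le j\le n$, $c_{n+1}=0$, and $b_j=c_j-c_{j+1}$. Then $b_j\ge0$ and $b_n>0$. Summation by parts gives
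$$\E[Z]=\sum_{j=1}^nc_j\big(S(j-1)-S(j)\big)=\sum_{j=1}^nb_j\big(1-S(j)\big).$$
In the same way, using $e^{\alpha\lambda}-1\le\alpha(e^\lambda-1)$,
$$\alpha\sum_{j=1}^kS(j)^\alpha\ge\sum_{j=1}^kc_j\big(S(j-1)^\alpha-S(j)^\alpha\big)=\sum_{j=1}^nb_j\big(1-S(\min(j,k))^\alpha\big).$$
For $j<k$ we have $1-S(j)^\alpha\ge\alpha(1-S(j))$ by concavity. If $\alpha<1-p'$, then for $j\ge k$ we also have $1-S(k)^\alpha=1-p'>\alpha(1-S(j))$. The last two displays then give $\sum_{j=1}^kS(j)^\alpha>\E[Z]$, which contradicts \eqref{sum}.
\end{proof}

Since $V_j(rB)=r^jV_j(B)$ is a positive log-concave sequence on $\{0,\dots,n\}$, Theorem \ref{lc} applies to $X=Z_K$ and $Z=Z_{rB}$.

\begin{coro}\label{ball}
Let $K\subset\R^n$ be a convex body with more than one point, and let $rB$ be the ball with the same central intrinsic volume. For every half-line $H$ with $q=\P(Z_{rB}\in H)>0$,
$$\P(Z_K\in H)\le\min\big\{eq,\ q^{1-eq}\big\}.$$
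\end{coro}

As $q\to0$, the right-hand side is $(1+O(q\log\frac1q))\,q$, with an absolute implied constant. The ball itself has tail probability $q$, so Corollary \ref{ball} is asymptotically optimal, uniformly in the dimension and in the central intrinsic volume. We do not know whether the constant $e$ in this corollary can be replaced by $2$.

\end{document}
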